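# The Limits of Harmony in the Small-World

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchiori and Latora measured the small-world effect by the connectivity length $D$, a normalized harmonic mean of the distances in a network. They inferred from simulations that the effect survives when short cuts have a cost. Here we prove how far it survives. Take a rewired lattice of dimension at least two in which every edge costs its Euclidean length. The global $D$ tends to the ideal value 1 when the short cuts are many but form a vanishing fraction of the edges. For a fixed rewiring probability, it stays bounded if and only if the remaining lattice is at or above its percolation threshold. Below the threshold it grows like $\log N$, with a constant that we determine. The same formula gives the large-$N$ limit of the two ring models simulated by Marchiori and Latora, and proves the non-monotone behaviour they observed. We also find the limiting distances in a random graph with Euclidean lengths, answering a question of Frieze and Pegden.

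---

Nervous systems, subways and power grids occupy space, and a link between two distant elements takes a long time to cross. Counting links says little about such systems. What matters is how much longer the best route is than the straight line.

Watts and Strogatz [1] found that rewiring a few edges of a lattice shortens its paths drastically while preserving its clustering. Marchiori and Latora [2] extended the idea to networks with lengths through the connectivity length, whose inverse is now called efficiency [3]. Their evidence on costly short cuts, in [2] and in [3], is numerical.

Most analytic work treats a variant in which short cuts are added to an intact lattice, with lengths unrelated to position [4–6]. For the unweighted rewired ring, the local limit is known [7], and most distances are asymptotically equal when there is more than one short cut per vertex [8]. The closest rigorous result with Euclidean lengths is due to Frieze and Pegden [9]. It concerns the fully random graph, and locates the onset of bounded distances up to a power of $\log\log N$. To our knowledge, the asymptotics of $D$ on a rewired lattice with physical lengths have not been determined before.

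We keep the notation of [2]. In a graph $G$ with $N$ vertices, $\ell_{u,v}$ is the physical distance and $d_{u,v}$ is the length of the shortest path. The normalized connectivity length is

$$D(G)=\frac{\sum_{u\ne v}1/\ell_{u,v}}{\sum_{u\ne v}1/d_{u,v}} .$$

We put $D_{\rm glob}=D(G)$. As in [3], $1/D_{\rm loc}$ is the average of $1/D(G_x)$, where $G_x$ is the subgraph induced by the neighbours of $x$.

Our lattice has vertex set $(\mathbb Z/n\mathbb Z)^d$, so that $N=n^d$. Fix a set $S$ of $k\ge2$ lexicographically positive integer vectors, including the unit vectors. The vertex $x$ *owns* the $k$ edges $\{x,x+s\}$, $s\in S$. Independently, each edge is *kept* with probability $1-p$. Otherwise it becomes a *short cut* from its owner to a uniformly random vertex, its *head*. Edges are undirected, and loops and repetitions are allowed. We consider two kinds of lengths:

- *Physical lengths* ($d\ge2$). The vertex $x$ sits at $x/n$ on the unit torus, $\ell$ is the Euclidean distance on the torus, and every edge costs the distance between its ends.
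- *Flat lengths* ($d\ge1$). Kept edges cost 1, short cuts cost $w>0$, and $D$ is normalized with $\ell\equiv1$. Figures 1 and 3 of [2] are the ring $S=\{1,\dots,5\}$ with $w=1$ and $w=3$.

The kept edges form a bond percolation. Let $1-p_*$ be its critical probability on the infinite lattice. Then $p_*=0$ on the ring, $p_*=1/2$ on the square lattice, and $p_*=1-2\sin(\pi/18)$ on the triangular lattice [10].

Let $\mathcal C$ be the cluster of the origin in the infinite lattice. A rewired edge, seen from its owner, is a *stub*, and $b_x$ is the number of stubs of $x$. For flat lengths, let $\delta(x)$ be the distance from the origin to $x$ within $\mathcal C$, and let $W=w$. For physical lengths, let $\delta\equiv0$, and let $W$ be the distance between two uniform points of the torus. Define

$$A_0=\mathbb E\sum_{x\in\mathcal C}e^{-\lambda\delta(x)},\qquad 
A_1=\mathbb E\sum_{x\in\mathcal C}b_xe^{-\lambda\delta(x)},\qquad 
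A_2=\mathbb E\sum_{x\in\mathcal C}b_0(b_x-\mathbf 1_{x=0})e^{-\lambda\delta(x)},$$

$$\Phi(\lambda)=\Big(A_1+\sqrt{A_0A_2}\Big)\,\mathbb E e^{-\lambda W}.\tag{1}$$

For $p>p_*$, fact (P1) and Lemma 1 below show that $\Phi$ decreases continuously and strictly from $\Phi(0)\ge2$ to 0. Let $\alpha=\alpha(p)$ be the root of $\Phi(\alpha)=1$.

From now on $u,v$ are distinct random vertices. Limits are in probability as $N\to\infty$ unless stated otherwise, and "w.h.p." means with probability tending to 1.

**Theorem 1 (physical lengths).**

*(a) If $p\to0$ and $pN\to\infty$, then $D_{\rm glob}\to1$.*

*(b) If $0<p\le p_*$ is fixed, then $d_{u,v}$ converges in law to a finite random variable $\Delta$, defined in (3), and*
$$D_{\rm glob}\to \frac{\mathbb E[1/W]}{\mathbb E[1/\Delta]}\in(1,\infty).$$

*(c) If $p_*<p\le1$ is fixed, then $d_{u,v}/\log N\to1/\alpha$ and $D_{\rm glob}/\log N\to\mathbb E[1/W]/\alpha$.*

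**Theorem 2 (flat lengths).** *If $p_*<p\le1$ is fixed, then $d_{u,v}/\log N$ and $D_{\rm glob}/\log N$ both tend to $1/\alpha$. On the ring this covers every $p>0$, and for every $w>1$ the function $1/\alpha(p)$ is not monotone.*

Real networks are judged in [2] against random graphs. A natural metrical reference consists of $N$ independent uniform points of $[0,1]^d$, $d\ge2$, each pair being joined with probability $\kappa/N$ by an edge of Euclidean length. Put $c_d=\int_{\mathbb R^d}e^{-|z|}dz$, $\Lambda=(c_d\kappa)^{1/d}$, and

$$F_\sigma(r)=\max_{0\le\theta\le\pi/2}\Big[r\cos\theta+\sigma^{-1}(\sin\theta)^{1+1/d}\Big],\qquad F_\infty(r)=r .$$

**Theorem 3 (random graph).** *Let $\kappa\to\infty$ and $\Lambda/\log N\to\sigma\in[0,\infty]$. If $\sigma>0$, then*
$$d_{u,v}-F_\sigma(\ell_{u,v})\to0,\qquad D_{\rm glob}\to\frac{\mathbb E[1/\ell_{u,v}]}{\mathbb E[1/F_\sigma(\ell_{u,v})]}.$$
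*If $\sigma=0$, then $\Lambda d_{u,v}/\log N\to1$ and $\Lambda D_{\rm glob}/\log N\to\mathbb E[1/\ell_{u,v}]$.*

These results sharpen the earlier picture in three ways.

- *The metrical small-world has a sharp boundary.* Suppose the lattice contains triangles and $p<1$. With positive probability, a vertex and its neighbours touch no rewired edge and no head. Changing one edge changes the number of such vertices by $O(1)$, so this number has variance $O(N)$ and w.h.p. is of order $N$. Hence $D_{\rm loc}$ is bounded. With physical lengths, $D_{\rm glob}$ and $D_{\rm loc}$ are therefore both bounded exactly when $p\le p_*$.
- *The critical point lies on the efficient side.* At $p=1/2$ the square lattice has no infinite cluster left, yet the network retains a positive fraction of the ideal efficiency.
- *The crossover of the random graph is explicit.* Frieze and Pegden proved that $d_{u,v}\to\infty$ if $\kappa\ll\log^dN/(\log\log N)^{2d}$, and that $d_{u,v}=\ell_{u,v}+o(1)$ if $\kappa\gg\log^dN$. They asked for the precise threshold [9, Section 5]. Theorem 3 closes the gap and gives the distance throughout the transition.

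The proofs use several known ideas. We compare two growing balls with branching processes, as in [5, 6, 11], using the local limit found for the ring in [7]. Bounded distances come from explosion, a mechanism known in scale-free graphs [12]. Here large percolation clusters play the part of high-degree vertices. The embedded Galton–Watson and tilting arguments follow Kingman and Biggins [13].

We quote three facts about percolation.

**(P1)** If $p>p_*$, then $|\mathcal C|$ has an exponentially decaying tail [14, 15].

**(P2)** If $p\le p_*$, then $\mathbb E[1-e^{-h|\mathcal C|}]\ge c\sqrt h$ for some $c>0$ and all $0<h\le1$ [14]. Taking $h=1/s$ gives $\mathbb E\min(|\mathcal C|,s)\ge c\sqrt s$.

**(P3)** In supercritical nearest-neighbour percolation on $\mathbb Z^d$, $d\ge2$, there is $\rho\ge1$ with the following property. The probability that $0$ and $x$ are connected, but by no path of at most $\rho|x|$ steps, tends to 0 as $|x|\to\infty$ [16].

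We first show that large clusters carry many stubs. Let $Y_s$ be the number of stubs whose owner is at most $s$ kept edges from the origin, capped at $s$, and let $y_s=\mathbb EY_s$.

**Lemma 1.** *Let $p>0$. Then $y_s\ge p\,\mathbb E\min(|\mathcal C|,s)$. A finite cluster has at least $k$ stubs, and an infinite one almost surely has infinitely many. In particular $\lim_s y_s\ge2$.*

*Proof.* Process the vertices of $\mathcal C$ in order of discovery. To process $x$, examine the unexamined edges that it owns and the edges at $x$ owned by undiscovered vertices. This finds the whole cluster.

Before $x$ is processed, its own edges can have been examined only while $x$ was undiscovered. So at most one of them is known to be kept. Since $k\ge2$, the vertex $x$ has a stub with conditional probability at least $p$.

Summing over the first $s$ processed vertices gives the inequality. The conditional Borel–Cantelli lemma settles the infinite case. In a finite cluster, all $k$ edges owned by the lexicographically largest vertex are stubs. ∎

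Around a random vertex, $G$ looks like the following *tree of clusters*. Each node is the cluster of the origin, its *entry*, in a separate copy of the infinite lattice.

- A node of *type 1*, such as the root, has the law of $\mathcal C$.
- In a node of *type 2*, a uniformly chosen edge owned by the entry is forced to be rewired. This edge links the node to its parent and is not counted as a stub.
- Each stub leads to a child of type 1. Each vertex of the cluster is also the head of a Poisson$(kp)$ number of short cuts, which lead to children of type 2.

Each node $a$ has an independent uniform position $Z_a$ on the torus. Flat lengths are assigned as in $G$. For physical lengths, kept edges cost 0 and a short cut costs the distance between the positions of its nodes. By translation invariance these costs are independent copies of $W$. Let $T(a)$ be the distance from the entry of the root to the entry of $a$.

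We reveal $G$ by three kinds of query: whether a lattice edge is kept, where the head of a stub is, and which new short cuts have their head at a given vertex. The *size* of an exploration is the number of vertices and edges in its queries and answers. A stub is *free* while its head is unknown.

**Lemma 2.** *Explore $G$ adaptively from at most four independent uniform vertices, up to size $m$, staying within $R=o(n)$ lattice steps of the entries. With probability $1-O(m^2R^d/N)$, this can be made to agree with the same exploration of independent trees. Distinct nodes then use disjoint vertices of $G$, and each entry lies within $\sqrt d/n$ of the position of its node.*

*Proof.* We may assume $m\le N/2$. Given the earlier answers, the edges are still independent. An edge with unknown head is conditioned not to point to the at most $m$ vertices queried in the third way. So the answer to a query of the first or second kind is within $O(m/N)$, in total variation, of a fresh coin or a uniform vertex.

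In a query of the third kind, each untouched edge is returned independently with probability $(p/N)(1+O(m/N))$. Each of the at most $m$ other edges is returned with probability $O(1/N)$. By Poisson approximation, the answer is within $O(m/N)$ of a Poisson$(kp)$ number of independent uniform edges.

These are the rules of the tree. Finally, a uniform vertex falls within $2R+2$ steps of the part already explored with probability $O(mR^d/N)$. Summing these errors over at most $m$ steps proves the lemma. ∎

The coupling stops working near size $\sqrt N$. The next lemma takes us further. Put $\gamma=1/(100d)$.

**Lemma 3.** *Fix $p>0$. Suppose an exploration of size at most $N^{2/3}$ holds $M\le N^{0.55}$ free stubs. Let $1\le s\le N^\gamma$, and let $B$ be a set of $\beta N$ vertices with $\beta\ge N^{-\gamma}$. With conditional probability $1-O(s/(\beta M))$, following these stubs yields at least $\frac34\beta y_sM$ new free stubs, whose owners are at most $s$ kept edges from heads in $B$. This uses $O(Ms^d)$ queries, none of the third kind.*

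*Proof.* Follow the stubs one at a time. Discard a head if it is outside $B$, or within $s+2$ lattice steps of the part already explored. Otherwise query the edges at the vertices within $s$ steps of it, and collect the stubs counted by $Y_s$.

Let $X_i\in[0,s]$ be the number collected at step $i$. By the one-step estimates in the proof of Lemma 2, its conditional mean is
$$\beta y_s+O(s^{d+1}N^{-1/3})=(1+o(1))\beta y_s,$$
since $y_s\ge p$. Its conditional variance is therefore at most $2s\beta y_s$. Apply Chebyshev's inequality to the martingale obtained by centring the $X_i$. ∎

Two disjoint sets of $M\ge N^{1/2+\varepsilon}$ free stubs obtained in this way can be *joined*. The second set has at least $M/k$ owners, none queried in the third way. The heads of the first set therefore miss all of them with probability at most

$$\big(1-M/(kN)\big)^M\to0.\tag{2}$$

We shall apply Lemma 3 only $O(\log N)$ times, so its size condition will always hold. We begin with the regime in which the lattice has fallen apart.

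**Proof of Theorem 1(c) and Theorem 2.** For a node $a$ of type $i$, take the expected sum of $e^{-\lambda(T(a')-T(a))}$ over its children $a'$ of type $j$. These numbers form the matrix

$$\mathbb Ee^{-\lambda W}\begin{pmatrix}A_1&kpA_0\\ A_2/(kp)&A_1\end{pmatrix}.$$

The first row follows from the definition of the tree. For the second, note that the law of type 2 has density $b_0/(kp)$ with respect to that of type 1, and that $\mathbb E\sum_{x\in\mathcal C}b_0e^{-\lambda\delta(x)}=A_1$ by translation invariance. All entries are positive, and the largest eigenvalue is $\Phi(\lambda)$.

Fix $0<\varepsilon<1/20$ and put $t=(1-\varepsilon)\log N/(2\alpha)$.

*Lower bound.* For $\lambda>\alpha$, the expected number of nodes of generation $g$ with $T\le t+1$ is $O(e^{\lambda t}\Phi(\lambda)^g)$, where $\Phi(\lambda)<1$. Choose $\lambda$ so that $e^{\lambda t}\le N^{1/2-\varepsilon/3}$. In the trees of $u$ and $v$, explore all nodes with $T\le t+1$ and all their short cuts.

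By Markov's inequality and (P1), the following hold with probability $1-O(N^{-c})$ for some $c>0$. The exploration has size at most $N^{1/2-\varepsilon/4}$. Its depth and all its cluster sizes are at most $\log^2N$.

Lemma 2 transfers this exploration to $G$, again with polynomially small error probability, and distances from the roots change by $O(\log^4N/n)$. The balls of radius $t$ around $u$ and $v$ are then disjoint. Since edges have bounded length,
$$d_{u,v}\ge2t-O(1)\quad\text{with probability }1-O(N^{-c}).$$

*Upper bound.* Let $\lambda=(1-\varepsilon)\alpha<\lambda'<\alpha$. The expected sum of $e^{-\lambda'T}$ over the type 1 nodes of generation $g$ tends to infinity with $g$. Hence, for some integers $g,\tau\ge1$, the expected number of these nodes with $T\le\tau$ exceeds $2e^{\lambda\tau}$. Otherwise the sum would be at most $\sum_{\tau\ge1}2e^{\lambda\tau-\lambda'(\tau-1)}<\infty$ for every $g$.

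Iterating this selection gives a Galton–Watson process, which has finite variance by (P1). With positive probability, its $j$th generation exceeds $e^{\lambda\tau j}$ for all large $j$. By Lemma 1, generation $h$ of the tree has at least $2^h$ nodes of type 1, and each starts an independent copy of this process.

Choose $h$ large and $j=\lfloor(t-\sqrt t)/\tau\rfloor$. With probability as close to 1 as we wish, generation $h+gj$ then has at least $N^{1/2-\varepsilon}$ nodes of type 1 with $T\le t$. Each of them hangs from a stub of the preceding generation.

Explore the nodes with $T\le t$ up to that preceding generation, leaving its stubs free. This is part of the exploration used for the lower bound, so it transfers to $G$. We obtain $N^{1/2-\varepsilon}$ free stubs within distance $t+o(1)$ of $u$, and as many for $v$.

Now fix $s$ with $y_s\ge1.6$, and apply Lemma 3 with $B$ the whole vertex set. Each application multiplies the number of stubs by at least $1.2$, adds a bounded length, and fails with probability $O(N^{\varepsilon-1/2})$. After $O(\varepsilon\log N)$ applications, both sides hold $N^{1/2+\varepsilon}$ stubs, and (2) joins them. Thus $d_{u,v}\le2t+O(\varepsilon\log N)$, with a constant independent of $\varepsilon$. This proves $d_{u,v}/\log N\to1/\alpha$.

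*The harmonic mean.* The moment $\mathbb E\,d_{u,v}^{-3/2}$ is bounded. This is clear for flat lengths. For physical lengths it follows from $d_{u,v}\ge\ell_{u,v}$ and $d\ge2$.

By the lower bound, $\log N/d_{u,v}\le2\alpha$ outside an event of probability $O(N^{-c})$. By Hölder's inequality, that event contributes $o(1)$ to the mean. So $\log N/d_{u,v}\to\alpha$ in $L^1$, and the same holds for its average over all pairs. For physical lengths the average of $1/\ell_{u,v}$ tends to $\mathbb E[1/W]$. The limits of $D_{\rm glob}$ follow.

*Non-monotonicity on the ring.* Bounding $\delta(x)$ below by the lattice distance gives $A_0=O(1)$, $A_1=O(p)$ and $A_2=O(p^2)$ for each fixed $\lambda>0$. Hence $\alpha(p)\to0$ as $p\to0$.

Near $p=1$, write $q=1-p$, $z=e^{-\lambda}$ and $\nu=k+\sqrt{k(k-1)}$. Clusters with at least two edges contribute $O(q^2)$. Up to this error,
$$A_0=1+2kqz,\qquad A_1=k(1-q)+k(2k-1)qz,\qquad A_2=k(k-1)(1-2q+2kqz).$$
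Since $\nu^2=k(2k-1)+2k\sqrt{k(k-1)}$, we obtain
$$\Phi(\lambda)=\nu z^w\big[1+q(\nu z-1)\big]+O(q^2).$$

Thus $\alpha(1)=(\log\nu)/w$. At this value of $\lambda$ we have $\Phi=1+q(\nu^{1-1/w}-1)+O(q^2)$, which exceeds 1 when $w>1$ and $q$ is small. So $1/\alpha(p)$ diverges as $p\to0$, but is smaller than $1/\alpha(1)$ just below $p=1$. ∎

For $p\le p_*$ the mean cluster size is infinite, and large clusters act as hubs. Call a node an *$M$-hub* if it has at least $M$ stubs. For two independent trees with physical lengths, put

$$\Delta_M=\inf_{a,a'}\big\{T(a)+|Z_a-Z_{a'}|+T(a')\big\},\qquad\Delta=\lim_{M\to\infty}\Delta_M,\tag{3}$$

where $a$ and $a'$ range over the $M$-hubs of the first and second tree. The sequence $\Delta_M$ is non-decreasing. Each term is almost surely finite, because there are infinitely many type 1 nodes and, by Lemma 1 and (P2), each is an $M$-hub with positive probability.

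**Proof of Theorem 1(b).** *A hub explodes.* Let $\varepsilon>0$. Suppose we hold $M_0$ free stubs whose owners lie within $o(1)$ of a point $z$. We claim that, if the constant $M_0$ is large enough, then with probability at least $1-\varepsilon$ we can reach $\lfloor N^{0.55}\rfloor$ free stubs by paths of length at most $\varepsilon$.

Holding $M_i$ stubs, apply Lemma 3 with $s=\lfloor M_i^\gamma\rfloor$ and with $B$ the ball around $z$ of radius $r_i=M_i^{-\gamma/(4d)}$. Then $\beta\ge cM_i^{-\gamma/4}$, while Lemma 1 and (P2) give $y_s\ge cM_i^{\gamma/2}$. For large $M_0$ we may therefore take
$$M_{i+1}=\min\big(\lceil M_i^{1+\gamma/5}\rceil,\lfloor N^{0.55}\rfloor\big).$$

The target is reached in $O(\log\log N)$ rounds, and the total failure probability is $O(\sum_iM_i^{-1/2})$. Along any resulting path, the short cuts cost at most $2\sum_ir_i+o(1)$ and the kept edges cost $O(N^\gamma\log\log N/n)=o(1)$. Both sums tend to 0 as $M_0\to\infty$, uniformly in $N$. This proves the claim.

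*Reaching the hubs.* Fix $t>0$ and $M\ge M_0$, and explore each tree as follows. In a node with $T\le t+1$, query lattice edges until the cluster is exhausted or $M$ stubs are found. If the node is a hub, leave those stubs free. Otherwise reveal all its short cuts and continue with its children.

This exploration is almost surely finite. By Lemma 1 the search within each node ends. In a finite cluster, every line parallel to one of the first two axes that meets the cluster contributes a rewired edge. Since a vertex is determined by its two lines, a non-hub has at most $M^2$ vertices. Choose $\lambda$ with $(M+kpM^2)\,\mathbb Ee^{-\lambda W}\le\frac12$. The expected sum of $e^{-\lambda T}$ over the nodes reached is then at most 2, so only finitely many have $T\le t+1$.

By Lemma 2, the explorations from $u$ and $v$ in $G$ agree w.h.p. with those of the trees, with length errors $o(1)$.

A path from $u$ to $v$ of length at most $t$ must leave the explored non-hubs of $u$ at the entry of a hub $a$, which may be the root itself. Read backwards from $v$, it likewise reaches a hub $a'$. These two end segments are disjoint, and the part between them has length at least $|Z_a-Z_{a'}|-o(1)$. Thus $d_{u,v}\ge\min(t,\Delta_M)-o(1)$.

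Conversely, by the triangle inequality the infimum in (3) may be restricted to hubs with no hub ancestor. If $\Delta_M\le t$, it is therefore attained at explored hubs $a,a'$. Let both explode, and join them by (2). The joining edge has length at most $|Z_a-Z_{a'}|+2\varepsilon+o(1)$. Altogether,

$$\mathbb P\big(|\min(t,d_{u,v})-\min(t,\Delta_M)|>5\varepsilon\big)\le2\varepsilon+o(1).\tag{4}$$

Since $\Delta_M$ is finite and $M_0$ does not depend on $t$, (4) shows that $d_{u,v}$ is tight. Letting $M\to\infty$ and then $\varepsilon\to0$ shows that $d_{u,v}\to\Delta$ in law. In particular $\Delta$ is finite.

*The harmonic mean.* The same argument with four roots shows that the distances of two independent pairs converge to independent copies of $\Delta$. By the first two moments, the average over pairs of $\min(1/d_{u,v},h)$ tends to $\mathbb E\min(1/\Delta,h)$ for every $h$. The bound on $\mathbb E\,d_{u,v}^{-3/2}$ lets us remove the cap $h$.

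Finally, $\Delta$ is at least the distance between the two roots, which has the law of $W$. The inequality is almost surely strict when a root cluster is finite, because its finitely many children lie off the segment between the roots. This event has positive probability, so the limit of $D_{\rm glob}$ exceeds 1. ∎

At the onset of the small-world, one well-placed short cut per pair is enough.

**Proof of Theorem 1(a).** Fix $0<\varepsilon<1/4$. Choose $p_0>0$ such that, when nearest-neighbour edges are kept with probability $1-p_0$, the origin lies in the unique infinite cluster with probability at least $1-\varepsilon$. Take $\rho$ from (P3). By monotonicity, for $p\le p_0$, any two vertices at physical distance at most $\varepsilon/\rho$ are joined by a kept nearest-neighbour path of length at most $\varepsilon$ with probability at least $1-2\varepsilon-o(1)$.

Call a short cut a *candidate* if its owner is within $\varepsilon/\rho$ of $u$ and its head is within $\varepsilon/\rho$ of $v$. The number $X$ of candidates is binomial, with mean of order $pN\to\infty$. Call a candidate *good* if kept paths of length at most $2\varepsilon$ join its owner to $u$ and its head to $v$.

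Conditioning on a given candidate removes only one edge from the lattice. If a path needs this edge, it can use the other three sides of a unit square, which are kept with probability at least $1-3p$. So the expected number of bad candidates is at most $(4\varepsilon+o(1))\mathbb EX$.

Since $X\ge\frac12\mathbb EX$ w.h.p., Markov's inequality gives a good candidate with probability at least $1-8\varepsilon-o(1)$. In that case $d_{u,v}\le\ell_{u,v}+6\varepsilon$. Thus $d_{u,v}-\ell_{u,v}\to0$. Uniform integrability of $1/\ell_{u,v}$ gives $\mathbb E[1/\ell_{u,v}-1/d_{u,v}]\to0$, and hence $D_{\rm glob}\to1$. ∎

We turn last to the random graph. Here a route must use enough edges to reach many vertices, while also advancing towards its target.

**Proof of Theorem 3.** The case $\sigma=\infty$ follows from the others by deleting edges, since $r\le F_\sigma(r)\le r+1/\sigma$. So let $\sigma<\infty$, which gives $\kappa=O(\log^dN)$. Condition on the positions of $u$ and $v$, interior to the cube, and put $r=\ell_{u,v}$.

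For a unit vector $e$ and $0\le\zeta<\xi$, analytic continuation of the Fourier transform of $e^{-\xi|z|}$ gives

$$\int_{\mathbb R^d}e^{-\xi|z|+\zeta z\cdot e}\,dz=\frac{c_d\,\xi}{(\xi^2-\zeta^2)^{(d+1)/2}}.\tag{5}$$

For $0<\theta\le\pi/2$, take $\xi=(\sin\theta)^{-1-1/d}$ and $\zeta=\xi\cos\theta$. Then $f(z)=c_d^{-1}e^{-\xi|z|+\zeta z\cdot e}$ is a probability density. Differentiating (5), we find that its mean vector $Ve$ and mean length $\mu$ satisfy

$$V=(d+1)\cos\theta\,(\sin\theta)^{1/d-1},\qquad\xi\mu-\zeta V=d.\tag{6}$$

As $\theta$ increases to $\pi/2$, $V$ decreases continuously from $\infty$ to 0.

*Lower bound.* Let $e$ point from $u$ to $v$. A path from $u$ to $v$ with steps $z_1,\dots,z_j$ and length at most $t$ satisfies
$$1\le e^{(1+\varepsilon)\Lambda(\xi t-\zeta r)}\prod_{i=1}^je^{-(1+\varepsilon)\Lambda(\xi|z_i|-\zeta z_i\cdot e)}.$$

Bound the last factor of the product by 1, and integrate the others over $\mathbb R^d$. The expected number of such paths is at most
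$$\frac\kappa N\,e^{(1+\varepsilon)\Lambda(\xi t-\zeta r)}\sum_{j\ge1}(1+\varepsilon)^{-d(j-1)}.$$

For $t=r\cos\theta+(1-\varepsilon)\log N/(\xi\Lambda)$, this is $O(\kappa N^{-\varepsilon^2})$. Optimizing over $\theta$ gives the lower bound for $\sigma>0$. Taking $\theta=\pi/2$ gives it for $\sigma=0$.

*Upper bound.* Choose $\theta$ with $V>d\sigma r$. Then choose $\varepsilon>0$ with $V-\varepsilon>d\sigma r$ and $3\xi\varepsilon<d$. Let $\mathcal A(e)$ be the set of sequences $(z_1,\dots,z_g)$ with
$$\Big|\sum_i|z_i|-g\mu\Big|\le\varepsilon g,\qquad\Big|\sum_iz_i-gVe\Big|\le\varepsilon g.$$

For large $g$, this set has probability at least $\frac12$ under $f^{\otimes g}$. By (6), that density is at most $c_d^{-g}e^{-g(d-2\xi\varepsilon)}$ on the set. We can therefore fix $g$ so that
$$c_d^{-g}\,{\rm vol}\,\mathcal A(e)\ge4Q,\qquad Q=e^{g(d-3\xi\varepsilon)}>1.$$

Initially only $u$ and $v$ are *touched*. To *expand* a vertex, test its edges to exactly $N-\lceil N^{2/3}\rceil$ untouched vertices and reveal the positions of the neighbours found, which become touched. While at most $N^{2/3}$ vertices are touched, this produces exact Galton–Watson trees with independent uniform positions.

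The first *front* consists of the neighbours of $u$ within distance $\Lambda^{-1/2}$. W.h.p. their number is of order $\sqrt\kappa\to\infty$. A guide point starts at $u$ and advances by $g(V-\varepsilon)/\Lambda$ per round towards the midpoint of $u$ and $v$, where it stops.

In each round, expand every front vertex $x$ for $g$ generations. The next front consists of the descendants whose $g$ steps, multiplied by $\Lambda$, lie in $\mathcal A(e)$, where $e$ points from $x$ to the new position of the guide.

If $x$ is within $\Lambda^{-1/2}$ of the old position, its distance $y$ to the new one is at most $\Lambda^{-1/2}+g(V-\varepsilon)/\Lambda$. For large $N$, its selected descendants are then within
$$|y-gV/\Lambda|+\varepsilon g/\Lambda\le\Lambda^{-1/2}$$
of the new position. So the front follows the guide. All admissible paths stay within $o(1)$ of the segment from $u$ to $v$, and hence inside the cube.

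The number of descendants selected from $x$ has mean
$$(1+o(1))\,\kappa^g\Lambda^{-dg}\,{\rm vol}\,\mathcal A(e)\ge2Q.$$
Its variance is bounded, because admissible steps have length $O(1/\Lambda)$, and the number of children at that range is binomial with bounded mean.

By Chebyshev's inequality, a front of $M$ vertices produces at least $\lceil QM\rceil$ with probability $1-O(1/M)$. We retain exactly that many. The failure probabilities sum to $o(1)$. After
$$J=\Big\lceil\frac{\log N}{2g(d-3\xi\varepsilon)}\Big\rceil$$
rounds, the front has at least $\sqrt N$ vertices. The expected number of touched vertices is $N^{1/2+o(1)}$, so the restriction to $N^{2/3}$ holds w.h.p. The guide has reached the midpoint, because $(V-\varepsilon)\log N/(2d\Lambda)>r/2$ for large $N$.

Repeat the construction from $v$. The pairs between the two final fronts are untested, so one of them is an edge with probability at least $1-e^{-\kappa}$. Thus w.h.p.
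$$d_{u,v}\le\frac{\mu+\varepsilon}{d-3\xi\varepsilon}\cdot\frac{\log N}{\Lambda}+o(1).$$

Let $\varepsilon\to0$ and then $V\downarrow d\sigma r$. For $\sigma>0$, (6) gives in the limit
$$\frac\mu{d\sigma}=r\cos\theta+\frac1{\xi\sigma}\le F_\sigma(r).$$
For $\sigma=0$ we have $\theta\to\pi/2$ and $\mu\to d$. In both cases the two bounds match.

*The harmonic mean.* For $\sigma>0$, the difference $1/d_{u,v}-1/F_\sigma(\ell_{u,v})$ is dominated by $1/\ell_{u,v}$, so it tends to 0 in $L^1$. The law of large numbers for averages over pairs gives the limit of $D_{\rm glob}$. For $\sigma=0$, the lower bound fails with polynomially small probability, and Hölder's inequality applies as in Theorem 1(c). ∎

To conclude, short cuts that pay their full length do make a lattice efficient, and a vanishing fraction of them makes it asymptotically as efficient as the complete graph. They work because the lattice lets a route choose among many of them at almost no cost. Once rewiring pushes the lattice below its percolation threshold, this choice is lost and the efficiency falls to order $1/\log N$. A random graph with no lattice needs a mean degree of order $\log^dN$ to recover it. Table 1 collects the results. We have not treated the window in which $p$ approaches $p_*$ as $N$ grows.

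**Table 1. Global connectivity length as $N\to\infty$.**

| Network | Regime | $D_{\rm glob}$ |
|---|---|---|
| Lattice, physical lengths | $1/N\ll p\ll1$ | $1$ |
| Lattice, physical lengths | $0<p\le p_*$ | $\mathbb E[1/W]\,/\,\mathbb E[1/\Delta]$ |
| Lattice, physical lengths | $p_*<p\le1$ | $\mathbb E[1/W]\,(\log N)/\alpha$ |
| Ring, flat lengths | $0<p\le1$ | $(\log N)/\alpha$ |
| Random graph | $1\ll\kappa\ll\log^dN$ | $\mathbb E[1/\ell]\,(\log N)/\Lambda$ |
| Random graph | $\Lambda\sim\sigma\log N$ | $\mathbb E[1/\ell]\,/\,\mathbb E[1/F_\sigma(\ell)]$ |

**References**

1. D. J. Watts and S. H. Strogatz, *Nature* **393**, 440 (1998).
2. M. Marchiori and V. Latora, Harmony in the small-world, arXiv:cond-mat/0008357.
3. V. Latora and M. Marchiori, *Phys. Rev. Lett.* **87**, 198701 (2001); *Eur. Phys. J. B* **32**, 249 (2003).
4. M. E. J. Newman, C. Moore and D. J. Watts, *Phys. Rev. Lett.* **84**, 3201 (2000).
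5. A. D. Barbour and G. Reinert, *Random Struct. Alg.* **19**, 54 (2001); *Electron. J. Probab.* **11**, 1234 (2006).
6. J. Komjáthy and V. Vadon, First passage percolation on the Newman–Watts small world model, arXiv:1506.07693.
7. Y. Alimohammadi, S. Işık and A. Saberi, Local limits of small world networks, arXiv:2501.11226.
8. G. Barmpalias et al., The idemetric property: when most distances are (almost) the same, arXiv:1804.11187.
9. A. Frieze and W. Pegden, Traveling in randomly embedded random graphs, arXiv:1411.6596.
10. H. Kesten, *Commun. Math. Phys.* **74**, 41 (1980); J. C. Wierman, *Adv. Appl. Probab.* **13**, 298 (1981).
11. S. Bhamidi, R. van der Hofstad and G. Hooghiemstra, *Ann. Probab.* **45**, 2568 (2017).
12. E. Baroni, R. van der Hofstad and J. Komjáthy, *J. Appl. Probab.* **54**, 146 (2017).
13. J. F. C. Kingman, *Ann. Probab.* **3**, 790 (1975); J. D. Biggins, *Ann. Appl. Probab.* **5**, 1008 (1995).
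14. M. Aizenman and D. J. Barsky, *Commun. Math. Phys.* **108**, 489 (1987).
15. M. Aizenman and C. M. Newman, *J. Stat. Phys.* **36**, 107 (1984).
16. P. Antal and A. Pisztora, *Ann. Probab.* **24**, 1036 (1996).
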